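\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\ints}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\cpt}{\mathcal K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Exact Conjugacy for the Stable Algebras of Smale Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to conjugacy, the trace-scaling automorphisms of the stable $C^*$-algebras of mixing Smale spaces. A complete invariant consists of the class of the automorphism in ordered $KK$-theory and the cycle lengths of the periodic set used to construct the algebra. For shifts of finite type the first part is Krieger's dimension triple. Along the way we prove the Rohlin property for the homoclinic algebra of every mixing Smale space.
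\end{abstract}

\section{Introduction}

In ergodic theory, Rohlin towers are used to build isomorphisms. Their noncommutative versions, introduced by Connes \cite{Co} for factors and by Herman and Ocneanu \cite{HO} for $C^*$-algebras, usually deliver less: two automorphisms become conjugate only after one of them is composed with an inner automorphism. Connes found a setting in which the inner automorphism can be removed. Two automorphisms of the hyperfinite $\mathrm{II}_\infty$ factor that scale the trace by the same number, different from $1$, are conjugate. Evans and Kishimoto \cite{EK} proved an outer conjugacy version of this for certain stable AF algebras, and they pointed out that exact conjugacy cannot be expected in general \cite[Remark 4.3]{EK}. The later classification theorems \cite{BK,Ma,L4,Na,SO} are likewise up to outer or cocycle conjugacy.

This paper concerns the trace-scaling automorphisms that come from hyperbolic dynamics. Mixing Smale spaces include the mixing shifts of finite type, transitive Anosov diffeomorphisms, and mixing basic sets of Axiom A diffeomorphisms. To such a space and a finite invariant set $P$ one associates a stable algebra $S$ with an automorphism $\alpha$ \cite{Ru,Pu,PS}. Our main result, Theorem~\ref{main}, classifies the pairs $(S,\alpha)$ up to exact conjugacy. \emph{Two of them are conjugate if and only if the automorphisms are intertwined by an order-preserving $KK$-equivalence and the two periodic sets have the same cycle lengths.} When $K_*(S)$ is torsion-free, the first condition just asks for an isomorphism of ordered $\ints[t,t^{-1}]$-modules. Thus the obstruction to a $C^*$-version of Connes' theorem is, for these systems, a single finite permutation.

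Our starting point is the paper of Holton \cite{Ho}. He proved the Rohlin property for the bilateral, or homoclinic, algebra of a mixing shift of finite type. He then asked whether conjugacy of these automorphisms corresponds to shift equivalence, to strong shift equivalence, or to neither. Theorem~\ref{main} answers the corresponding question for the stable algebra, and does so for all mixing Smale spaces. For shifts of finite type the answer is shift equivalence. We do not decide the question for the bilateral algebra itself.

Section~\ref{sec-basic} collects the results we quote. In Section~\ref{sec-outer} we adapt the intertwining argument of Evans and Kishimoto, in the form used by Matui \cite{Ma}, to trace-scaling automorphisms. The algebras of a Smale space are described in Section~\ref{sec-smale}, which also contains the commutator estimate on which the paper rests. In Section~\ref{sec-rohlin} we extend Holton's theorem to all mixing Smale spaces; finite Rokhlin dimension was known from work of Deeley and Strung \cite{DS2}. In Section~\ref{sec-K} we show that the scaling factor of the trace is not an eigenvalue on $K_1(S)$. The argument uses the action of the homoclinic algebra on $K_*(S)$, an idea taken from Killough and Putnam \cite{KP1}. Together these results give outer conjugacy.

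The passage to exact conjugacy is made in Section~\ref{sec-conj}, and this is the main new step. An inner perturbation of $\alpha$ near $P$ is copied onto all nearby unstable plaques, giving a unitary $u$ in the homoclinic algebra. Hyperbolicity makes the commutators $[\alpha^k(u),b]$ summable. Consequently the products $u\alpha(u)\cdots\alpha^{m-1}(u)$ almost commute with $b$, uniformly in $m$, when the perturbation is small. This is Cook's method from scattering theory, and the same products define Cuntz's endomorphisms of $\mathcal O_n$ \cite{Cu}. They push the perturbation into the central sequence algebra, where Rohlin towers absorb it.

\section{Definitions and basic lemmas}\label{sec-basic}

\noindent{\bf Notation.} We write $M(A)$ for the multiplier algebra of $A$, $A^\infty$ for $\ell^\infty(A)/c_0(A)$, and $\cpt$ for the compact operators. Automorphisms $\alpha_1$ of $A_1$ and $\alpha_2$ of $A_2$ are \emph{outer conjugate} if $\theta\alpha_1\theta^{-1}=\Ad v\circ\alpha_2$ for an isomorphism $\theta:A_1\to A_2$ and a unitary $v\in M(A_2)$. They are \emph{conjugate} if one can take $v=1$. A \emph{stack of height $m$} for $\alpha$ is an orthogonal family of projections $e_0,\dots,e_{m-1}$ with $\alpha(e_j)=e_{j+1}$ for $j<m-1$. It is \emph{cyclic} if also $\alpha(e_{m-1})=e_0$.

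For separable $A$, let $F(A)$ be the algebra of bounded sequences $(x_n)$ in $M(A)$ with $\|[x_n,b]\|\to0$ for all $b\in A$, modulo those tending strictly to $0$. Inner automorphisms act trivially on $F(A)$. If $B$ is unital then $F(B)=B^\infty\cap B'$, and $(x_n)\mapsto(x_n\otimes1)$ identifies $F(B)$ with $F(B\otimes\cpt)$. In particular, unitaries of $F(B\otimes\cpt)$ lift to sequences of unitary multipliers.

\begin{definition}
An automorphism of $A$ has the \emph{Rohlin property} if for every $k$ there is a partition of unity in $F(A)$ into finitely many cyclic stacks of heights at least $k$.
\end{definition}

For unital $A$ this is the usual definition. For $A=B$ or $B\otimes\cpt$, passing to subsequences makes the stacks commute with any given separable subset of $F(A)$.

\begin{theorem}[{\cite[Theorem 3.4]{Ho}}]\label{holton}
An automorphism of a unital $C^*$-algebra has the Rohlin property provided the following holds for every $m$. There are a stack $e_0,\dots,e_{m-1}$ and partial isometries $p,q$ with
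\[
p^*p=1-\textstyle\sum_je_j,\qquad pp^*<e_0,\qquad q^*q=e_0,\qquad qq^*=e_1,
\]
and $p,q$ can be chosen to commute with any given finite set to any given accuracy.
\end{theorem}

The next lemma is the stability argument of \cite{HO}.

\begin{lemma}\label{stab}
Let $\beta$ be an automorphism of a unital $C^*$-algebra $C$, let $u\in C$ be unitary, and put $u_j=u\beta(u)\cdots\beta^{j-1}(u)$. Suppose that each $u_j$ is joined to $1$ by a path of unitaries of length at most $L$. Suppose also that $C$ has a partition of unity into cyclic stacks of heights at least $k$ that commutes with these paths. Then $\|u-w\beta(w)^*\|\le L/k$ for some unitary $w\in C$.
\end{lemma}
\begin{proof}
For a stack $e_0,\dots,e_{l-1}$, use the path for $u_l$ to choose unitaries $y_0=1,y_1,\dots,y_l=\beta^{-l}(u_l^*)$ with $\|y_{j+1}-y_j\|\le L/l$. On this stack put $w=\sum_{j=0}^{l-1}e_ju_j\beta^j(y_j)$, where $u_0=1$. Then $u\beta(w)=\sum_{j=1}^{l}e_ju_j\beta^j(y_{j-1})$ there, with $e_l=e_0$. Since $u_l\beta^l(y_l)=1$, we get $\|u\beta(w)-w\|\le L/k$.
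\end{proof}

Let $\mathcal C$ be the class of unital, simple, separable, infinite-dimensional, nuclear $C^*$-algebras with tracial rank zero, the UCT, and a unique tracial state $\tau$. These are AH algebras with slow dimension growth, real rank zero and stable rank one \cite{L2}. Projections cancel, $K_1$ is the group of components of the unitary group, $\tau(K_0)$ is dense in $\reals$, and a nonzero class in $K_0$ is positive exactly when its trace is. Every unitary in the component of $1$ is joined to $1$ by a path of length at most $\pi+1$ \cite{L1}.

\begin{lemma}[{\cite[Lemma 3.10]{Ma}}]\label{matui}
Let $B\in\mathcal C$. For every finite $F\subset B$ and $\varepsilon>0$ there are a finite $G\subset B$ and $\delta>0$ with the following property. Any path of unitaries commuting with $G$ to within $\delta$ can be replaced by an $11\pi$-Lipschitz path on $[0,1]$ that has the same endpoints and commutes with $F$ to within $\varepsilon$.
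\end{lemma}

Let $A=B\otimes\cpt$ with $B\in\mathcal C$, and let $\Aut_0(A)$ be the group of automorphisms $\phi$ with $KK(\phi)=KK(\id)$. For such $\phi$, the mapping torus $M_\phi$ gives a split extension
\[
0\to K_0(A)\to K_1(M_\phi)\to K_1(A)\to0.
\]
Composing a splitting with $[u]\mapsto\frac1{2\pi i}\int_0^1\tau(u'u^*)$ defines the \emph{rotation class}
\[
R(\phi)\in\Hom(K_1(A),\reals)\big/\,\tau\circ\Hom(K_1(A),K_0(A)).
\]

\begin{theorem}[{\cite{L2,LN}, \cite[Corollary 9.10]{L3}}]\label{lin}
Let $A$ and $A'$ be stabilizations of algebras in $\mathcal C$.
\begin{enumerate}
\item Every invertible element of $KK(A,A')$ that induces an order isomorphism on $K_0$ is the class of an isomorphism.
\item The map $R$ is a surjective homomorphism. Its kernel consists of the pointwise limits $\lim_{t\to\infty}\Ad v_t$ along norm-continuous paths of unitaries in $M(A)$.
\end{enumerate}
\end{theorem}

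The references treat unital algebras. The stable form follows because every element of $\Aut_0(B\otimes\cpt)$ is an inner perturbation of an automorphism $\phi_0\otimes\id$.

\section{General results on outer conjugacy}\label{sec-outer}

In this section $A=B\otimes\cpt$ with $B\in\mathcal C$.

\begin{theorem}\label{outer}
Let $\alpha,\beta\in\Aut(A)$ have the Rohlin property, with $KK(\alpha)=KK(\beta)$ and $\tau\circ\alpha=\lambda^{-1}\tau$. If $\lambda^{-1}$ is not an eigenvalue of $\alpha_*$ on $K_1(A)\otimes\reals$, then $\alpha$ and $\beta$ are outer conjugate.
\end{theorem}

\begin{lemma}\label{central}
Let $\gamma\in\Aut(A)$ have the Rohlin property. For every finite $F\subset A$ and $\varepsilon>0$ there are a finite $G\subset A$ and $\delta>0$ with the following property. If $x$ is joined to $1$ by a path of unitaries in $M(A)$ commuting with $G$ to within $\delta$, then $x=yw\gamma(w)^*$ for unitaries $y,w\in M(A)$ satisfying
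\[
\|[w,b]\|<\varepsilon,\qquad\|(y-1)b\|<\varepsilon,\qquad\|(y^*-1)b\|<\varepsilon\qquad(b\in F).
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples $x_n$ whose paths are uniformly asymptotically central. Let $x=(x_n)\in F(A)$. Each product $x\gamma(x)\cdots\gamma^{j-1}(x)$ is also the endpoint of such a sequence of paths. Compress these paths to $B$, take polar decompositions, and apply Lemma~\ref{matui}. This joins each product to $1$ in $F(A)$ by a path of length at most $11\pi$. By Lemma~\ref{stab}, $x$ is arbitrarily close to elements $w\gamma(w)^*$ with $w$ a unitary in $F(A)$. Lifting $w$ contradicts the choice of $x_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outer}]
If $R(\phi)$ is represented by $r$, then $R(\alpha\phi\alpha^{-1})$ is represented by $\lambda^{-1}r\circ\alpha_*^{-1}$. Hence
\[
R(\phi\beta\phi^{-1}\alpha^{-1})=R(\beta\alpha^{-1})+\bigl[r\circ(1-\lambda^{-1}\alpha_*^{-1})\bigr].
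\]
The map $1-\lambda^{-1}\alpha_*^{-1}$ is injective on $K_1(A)\otimes\reals$, so its transpose is surjective. By Theorem~\ref{lin} we can choose $\phi$ to make the right side zero. After conjugating $\beta$ and perturbing $\alpha$, we may thus assume that $\beta=\lim_t\Ad v^0_t\circ\alpha$ with $v^0_0=1$.

Fix a dense sequence $(b_i)$ in $A$. Put $\gamma_0=\alpha$, $\gamma_1=\beta$, $\theta_0=\theta_1=\id$ and $Y_0=Y_1=1$. We construct automorphisms $\gamma_n=\Ad Y_n\circ\theta_n\gamma_{n\bmod2}\theta_n^{-1}$ and paths $v^n$ with $v^n_0=1$ and $\gamma_{n+1}=\lim_t\Ad v^n_t\circ\gamma_n$. Once $\theta_n$ and $Y_n$ are known, set
\[
F_n=\{b_i,\ \theta_n(b_i),\ Y_nb_i,\ Y_n^*b_i:\ i\le n\}.
\]
Take $G_n,\delta_n$ from Lemma~\ref{central} for $\gamma_n$, $F_n$ and $2^{-n}$, with $\delta_n\le2^{-n}$ and $\gamma_n(b_i)\in G_n$ for $i\le n$. For $n\ge1$ we require $v^n$ to commute with $G_n$ to within $\delta_n$.

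Given $v^n$, choose $T$ large and put
\[
\gamma_{n+2}=\Ad v^n_T\circ\gamma_n,\qquad v^{n+1}_t=v^n_T(v^n_{T+t})^*.
\]
Then $\Ad v^{n+1}_t\circ\gamma_{n+1}\to\gamma_{n+2}$. For large $T$ the path $v^{n+1}$ commutes with $G_{n+1}$ to within $\delta_{n+1}$. Write $v^n_T=y_nw_n\gamma_n(w_n)^*$ as in Lemma~\ref{central}, taking $w_0=1$ when $n=0$. The induction continues with
\[
\theta_{n+2}=\Ad w_n\circ\theta_n,\qquad Y_{n+2}=y_nw_nY_nw_n^*.
\]

By the choice of $F_n$, along each parity $\theta_n$ and $\theta_n^{-1}$ converge pointwise and $Y_n$ converges strictly to a unitary. So the even $\gamma_n$ converge to an automorphism outer conjugate to $\alpha$, and the odd ones to an automorphism outer conjugate to $\beta$. The limits agree, since $\|\gamma_{n+1}(b_i)-\gamma_n(b_i)\|\le2^{-n}$ for $n\ge i$.
\end{proof}

\section{Smale spaces and their algebras}\label{sec-smale}

We refer to \cite{Pu,PS} for background. A Smale space is a compact metric space $(X,d)$ with a homeomorphism $\varphi$ and a local product structure. For nearby points $a,c$, the local stable set of $a$ meets the local unstable set of $c$ in a single point $[a,c]$. There is $\kappa<1$ such that $\varphi$ contracts local stable sets, and $\varphi^{-1}$ contracts local unstable sets, by the factor $\kappa$. We always assume that $X$ is infinite and $\varphi$ is mixing, and we write $\log\lambda>0$ for the entropy. Since $\varphi$ is expansive, we may fix $\varepsilon_0$, much smaller than the scale of the product structure, such that two orbits that stay within $4\varepsilon_0$ of each other coincide.

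Let $P$ be a nonempty finite invariant set. Its unstable set $X^u(P)$ is locally compact in the topology generated by local unstable sets. Put $Z=X^u(P)\cap X^s(P)$. A \emph{holonomy} is a homeomorphism $g$ between small open subsets of $X^u(P)$ such that $d(\varphi^jy,\varphi^jgy)\to0$ uniformly as $j\to+\infty$. For large $j$ these two points lie in one local stable set, so their distance is $O(\kappa^j)$. A Lipschitz function $f$ with compact support in the domain of $g$ gives an \emph{elementary operator}
\[
b\,\delta_y=f(y)\,\delta_{g(y)}\qquad\text{on }\ell^2(Z).
\]

\begin{definition}
The \emph{stable algebra} $S=S(X,\varphi,P)$ is the closed linear span of the elementary operators. The \emph{unstable algebra} is $U=S(X,\varphi^{-1},P)$. The \emph{homoclinic algebra} $H$ is defined in the same way from homeomorphisms $g$ between open subsets of $X$ for which $d(\varphi^jy,\varphi^jgy)\to0$ uniformly as $|j|\to\infty$. Each of the three carries the automorphism $\alpha=\Ad V$, where $V\delta_y=\delta_{\varphi^{-1}y}$.
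\end{definition}

These are the usual groupoid algebras in a faithful representation. For a shift of finite type, $H$ is the bilateral algebra of \cite{Ho}. All three are simple and nuclear and satisfy the UCT \cite{PS}. They have finite nuclear dimension \cite{DS1}, real rank zero and a unique trace up to scale \cite{DGY}. The algebra $H$ is unital, and $S,U$ are stable \cite{DY}. By classification \cite{TWW}, $H$ and the nonzero corners of $S$ belong to $\mathcal C$.

The trace on $H$ is given by the Bowen measure $\mu$. The trace $\tau$ on $S$ is given by a nonatomic Radon measure $\mu^u$ on $X^u(P)$ with $\mu^u(\varphi E)=\lambda\mu^u(E)$ \cite{KP2}. Thus $\tau\circ\alpha=\lambda^{-1}\tau$ on $S$. The automorphism $\alpha$ is asymptotically abelian on $H$, and $H\subset M(S)$ \cite{Pu}.

\medskip
\noindent{\bf Notation.} For $x\in P$, let $W_x$ and $W'_x$ be the open balls of radius $r$ about $x$ in its local unstable and local stable set. We choose $r$ so small that the rectangles $R_x=[W_x,W'_x]$ are disjoint and have diameter less than $\varepsilon_0$, and so that $\mu^u(\partial W_x)=0$. Write $S_x$ and $U_x$ for the hereditary subalgebras of $S$ and $U$ over $W_x$ and $W_x'$. For $c\in Z\cap W'_x$, the \emph{plaque} $\Pi_c=[W_x,c]$ is an open subset of $X^u(P)$, and $\Pi_x=W_x$. A small local unstable set meets at most one plaque of $R_x$. Hence a compact subset of $X^u(P)$ meets only finitely many plaques.

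\medskip
In the coordinates $[a,c]$, two points are homoclinic exactly when their first coordinates are stably equivalent and their second coordinates are unstably equivalent. Near $P$ the map $\varphi$ acts coordinatewise. So the hereditary subalgebra of $H$ over $\bigcup R_x$ is that of $S\otimes U$ over $\bigcup W_x\times W'_x$. This is Putnam's Morita equivalence \cite[Theorem 3.1]{Pu}, and on $K$-theory it carries $\alpha$ to $\alpha\otimes\alpha$. In particular $S_x\otimes U_x\subset H$, acting on
\[
\ell^2(Z\cap R_x)=\ell^2(Z\cap W_x)\otimes\ell^2(Z\cap W'_x).
\]
Let $h=(h_x)\in\bigoplus_xS_x$, and let $\chi$ be a compactly supported Lipschitz function on $\bigcup W_x'$. We write $h\otimes\chi\in H$ for the operator that acts as $\chi(c)h_x$ on each plaque $\Pi_c\subset R_x$ and as $0$ elsewhere.

\begin{lemma}\label{plaque}
Let $g$ be a holonomy, $K$ a compact subset of its domain, and $K'$ a compact subset of $W_x'$. The following holds for all large $k$. If $c\in Z\cap K'$ and $\varphi^{-k}\Pi_c$ meets $K$, then $\varphi^{-k}\Pi_c$ lies in the domain of $g$, the point $c'=\varphi^kg\varphi^{-k}c$ lies in $W_x'$, and
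\[
d(c,c')=O(\kappa^k),\qquad g\varphi^{-k}[a,c]=\varphi^{-k}[a,c']\quad(a\in W_x).
\]
\end{lemma}
\begin{proof}
The set $\varphi^{-k}\Pi_c$ has diameter at most $\varepsilon_0\kappa^k$, and $c'$ lies in the local stable set of $c$ at distance $O(\kappa^k)$. This gives everything except the last identity.

Let $y_1$ and $y_2$ be its two sides. Fix $N$ with $d(\varphi^jy,\varphi^jgy)\le\varepsilon_0$ for $j\ge N$. For large $k$, both $y_1$ and $y_2$ are close in $X^u(P)$ to $\varphi^{-k}c'$, so their orbits are within $\varepsilon_0$ at all times $j\le N$. For $j\ge N$, the point $\varphi^jy_1$ is within $\varepsilon_0$ of $\varphi^{j-k}[a,c]$. For $N\le j\le k$, consecutive points in the list
\[
\varphi^{j-k}[a,c],\quad\varphi^{j-k}c,\quad\varphi^{j-k}c',\quad\varphi^{j-k}[a,c']=\varphi^jy_2
\]
are within $\varepsilon_0$. For $j\ge k$ the first and last are within $\varepsilon_0$, since $[a,c]$ and $[a,c']$ share a local stable set. Expansiveness gives $y_1=y_2$.
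\end{proof}

The following estimate is uniform in $h$, which need have no smoothness at all.

\begin{lemma}\label{cook}
For every elementary $b\in S$ and every $\chi$ as above there is a constant $C$ such that
\[
\|[\alpha^k(h\otimes\chi),b]\|\le C\kappa^k\|h\|\qquad\text{for all $k\ge0$ and all }h\in\textstyle\bigoplus_xS_x.
\]
\end{lemma}
\begin{proof}
We may assume that $h\in S_x$ and that $k$ is large. Let $b$ be given by $g$ and $f$. Define isometries $T_c$ on $\ell^2(Z\cap W_x)$ by $T_c\delta_a=\delta_{\varphi^{-k}[a,c]}$. Their ranges are orthogonal, and $\alpha^k(h\otimes\chi)=\sum_c\chi(c)T_chT_c^*$. Let $M_c$ be multiplication by $a\mapsto f(\varphi^{-k}[a,c])$. For a pair $c,c'$ as in Lemma~\ref{plaque} we have
\begin{equation}\label{block}
bT_c=T_{c'}M_c,\qquad T_{c'}^*b=M_cT_c^*,\qquad\|M_c-f(\varphi^{-k}c)\|=O(\kappa^k).
\end{equation}
Applying that lemma to both $g$ and $g^{-1}$ gives
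\[
[b,\alpha^k(h\otimes\chi)]=\sum T_{c'}\bigl(\chi(c)M_ch-\chi(c')hM_c\bigr)T_c^*,
\]
where the sum is over such pairs with $c$ or $c'$ in $\supp\chi$. Each $c$ and each $c'$ occurs at most once, so the norm of the sum is the supremum of the norms of its terms. These are $O(\kappa^k)\|h\|$, by (\ref{block}) and because $\chi(c)-\chi(c')=O(\kappa^k)$.
\end{proof}

\begin{lemma}\label{asym}
For $a\in H$ and $b\in S$ we have $\|[\alpha^n(a),b]\|\to0$ as $n\to+\infty$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be elementary, given by $(\ell,f_1)$ and $(g,f)$. Then $\alpha^n(a)$ is given by $\ell_n=\varphi^{-n}\ell\varphi^n$ and $f_1\circ\varphi^n$. The two products send $\delta_y$ to
\[
f_1(\varphi^ngy)f(y)\,\delta_{\ell_ngy}\qquad\text{and}\qquad f(\ell_ny)f_1(\varphi^ny)\,\delta_{g\ell_ny}.
\]
Uniformly in $y$, the map $\ell_n$ moves points by $o(1)$ along local unstable sets, and $d(\varphi^ngy,\varphi^ny)=o(1)$. So for large $n$, if either coefficient is nonzero, then both points are defined and the coefficients differ by $o(1)$. The orbits of both points stay within $2\varepsilon_0$ of the orbit of $gy$ up to time $n/2$, and within $2\varepsilon_0$ of the orbit of $\ell_ny$ afterwards. Hence the points coincide, and the commutator has norm $o(1)$.
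\end{proof}

\section{The Rohlin property for Smale spaces}\label{sec-rohlin}

\begin{theorem}\label{rohlin}
For every mixing Smale space, $\alpha$ has the Rohlin property on $H$ and on $S$.
\end{theorem}
\begin{proof}
We follow the strategy of \cite[Section 6]{Ho}. The automorphism $\alpha\otimes\id$ of $S\otimes U$ commutes with $\alpha\otimes\alpha$ and scales the trace by $\lambda^{-1}$. Applying its powers to $[1]\in K_0(H)\cong K_0(S\otimes U)$ produces $\alpha_*$-fixed classes of trace $\lambda^{-n}$. So the traces of fixed classes are dense in $\reals$.

Given $m$, the classical Rohlin lemma and the regularity of $\mu$ provide an open set $O\subset X$ such that $O,\varphi^{-1}O,\dots,\varphi^{-(m-1)}O$ are disjoint and $\mu(O)>1/(m+1)$. Choose a fixed class with trace strictly between $1/(m+1)$ and $\mu(O)$. By real rank zero and comparison, it is represented by a projection $e_0$ in the hereditary subalgebra over $O$. The projections $e_j=\alpha^j(e_0)$, $j<m$, form a stack and are mutually equivalent. Their complement has trace less than that of $e_0$. This yields the partial isometries of Theorem~\ref{holton}. A high power of $\alpha$ makes them almost commute with any finite set. So $\alpha$ has the Rohlin property on $H$.

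By Lemma~\ref{asym}, applying sufficiently high powers of $\alpha$ to the resulting approximate stacks in $H\subset M(S)$ gives cyclic stacks in $F(S)$.
\end{proof}

\begin{corollary}\label{cobdry}
Every unitary in the component of $1$ in $H$ is a norm limit of unitaries $w\alpha(w)^*$ with $w\in H$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{stab} in $H^\infty$ with $L=\pi+1$, and lift $w$.
\end{proof}

\section{$K$-theory of the stable algebra}\label{sec-K}

\begin{proposition}\label{Ktheory}
There are an integer $N\ge1$ and homogeneous classes $x_1,\dots,x_l\in K_*(S)$ with the following property. For each homogeneous $\xi\in K_*(S)$ and all large $n$,
\begin{equation}\label{repro}
N\alpha_*^{-n}(\xi)=\sum_im_{i,n}\,x_i\qquad\text{with }m_{i,n}\in\ints.
\end{equation}
If $\xi\in K_1(S)$, then $m_{i,n}=o(\lambda^n)$. If $K_*(S)$ is torsion-free, we may take $N=1$.
\end{proposition}
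\begin{proof}
Fix $z\in P$. The algebras $S_z\subset S$ and $S_z\otimes U_z\subset H$ are full and hereditary. By the K\"unneth theorem,
\[
N[1_H]=\sum_ix_i\times y_i
\]
for some $N\ge1$ and some classes $x_i\in K_*(S_z)=K_*(S)$ and $y_i\in K_*(U_z)$, with $x_i$ and $y_i$ of equal parity. In the torsion-free case we may take $N=1$.

By Lemma~\ref{asym}, $\Phi(b\otimes a)=(\alpha^{-n}(b)a)_n$ defines a homomorphism $S\otimes H\to S^\infty$. We regard classes in $K_*(S^\infty)$ as sequences in $K_*(S)$, defined for large $n$. Then $\Phi_*(\xi\times[1_H])=(\alpha_*^{-n}\xi)_n$.

The hereditary subalgebra of $S$ over the union of the plaques of $R_z$ is $S_z\otimes\cpt$, where $\cpt$ acts on $\ell^2(Z\cap W_z')$. Let $b\in S$ be elementary and let $h'\in U_z$ be compactly supported. By (\ref{block}), $\alpha^{-n}(b)(1\otimes h')$ is within $o(1)$ of $1\otimes b_nh'$, where $b_n$ is the finite-rank operator $\delta_c\mapsto f(\varphi^{-n}c)\delta_{c'}$. Taking adjoints gives the same kind of approximation for the product in the other order. So $[\alpha^{-n}(b),1\otimes h']$ is within $o(1)$ of an operator $1\otimes k_n$. For a nonzero projection $e\in S_z$, it follows that $[\alpha^{-n}(b),e\otimes h']$ is within $o(1)$ of $e\otimes k_n$. Lemma~\ref{asym} then forces $k_n\to0$.

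We therefore obtain a homomorphism $\Psi:S\otimes U_z\to\cpt^\infty$ with
\[
\Phi(b\otimes h\otimes h')=h\otimes\Psi(b\otimes h')\qquad(h\in S_z).
\]
Hence, for homogeneous $x\in K_*(S_z)$ and $y\in K_*(U_z)$,
\[
\Phi_*(\xi\times x\times y)=(\pm m_n(\xi,y)\,x)_n.
\]
Here $(m_n(\xi,y))_n$ is the sequence of integers determined by $\Psi_*(\xi\times y)$. It is zero if $\xi$ and $y$ have different parity, since $K_1(\cpt^\infty)=0$. This proves (\ref{repro}).

Now let $\xi$ and $y$ be odd. Represent $\xi$ by a unitary $u$ in a corner $qSq$, and represent $[e]\times y$ by a unitary $v\in H$. Then $\pm m_n(\xi,y)\alpha_*^n[e]$ is the Bott element of the almost commuting pair $u$, $q\alpha^n(v)q$ in $qSq$. Every trace on $C(\mathbb T^2)$ vanishes on the Bott class, so the traces of these elements tend to $0$. That is, $\lambda^{-n}m_n(\xi,y)\to0$.
\end{proof}

\begin{corollary}\label{eigen}
The number $\lambda^{-1}$ is not an eigenvalue of $\alpha_*$ on $K_1(S)\otimes\reals$.
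\end{corollary}
\begin{proof}
By (\ref{repro}), $K_1(S)\otimes\reals$ is finite-dimensional and $\lambda^{-n}\alpha_*^{-n}\to0$ on it.
\end{proof}

\section{Conjugacy of the stable automorphisms}\label{sec-conj}

\begin{theorem}\label{main}
For $i=1,2$, let $(X_i,\varphi_i)$ be an infinite mixing Smale space and $P_i$ a nonempty finite invariant set. Let $S_i=S(X_i,\varphi_i,P_i)$, with its automorphism $\alpha_i$. The following are equivalent.
\begin{enumerate}
\item $\alpha_1$ and $\alpha_2$ are conjugate.
\item $\alpha_1$ and $\alpha_2$ are outer conjugate, and the permutations $\varphi_1|P_1$ and $\varphi_2|P_2$ are conjugate.
\item Some invertible element of $KK(S_1,S_2)$ induces an order isomorphism on $K_0$ and intertwines $KK(\alpha_1)$ with $KK(\alpha_2)$, and the permutations $\varphi_1|P_1$ and $\varphi_2|P_2$ are conjugate.
\end{enumerate}
\end{theorem}

We first prove three lemmas about a single system. The first recovers $P$ from $(S,\alpha)$.

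\begin{lemma}\label{states}
The states of $S$ fixed by some positive power of $\alpha$ form a simplex whose vertices are the states $\omega_x(b)=\langle b\delta_x,\delta_x\rangle$, $x\in P$. Moreover $\omega_x\circ\alpha=\omega_{\varphi x}$.
\end{lemma}
\begin{proof}
The last formula is immediate, and the $\omega_x$ are linearly independent. Let $\omega\circ\alpha^k=\omega$, and let $f\in C_c(X^u(P))$ take values in $[0,1]$ and equal $1$ near $P$. The functions $\alpha^{-kn}(f)$ form an approximate unit. So $\omega(f)=1$, and $\omega(b)=\omega(fbf)$ for all $b$. Distinct points of $P$ are not stably equivalent. Hence, if $b$ is elementary and $\supp f$ is close enough to $P$, then $fbf$ is a function on $X^u(P)$. Shrinking $\supp f$ shows that $\omega$ is a convex combination of the $\omega_x$.
\end{proof}

\noindent{\bf Notation.} For $E\subset X^u(P)$, let $1_E$ be the projection onto $\ell^2(Z\cap E)$. For open sets, $D\Subset E$ means that $\overline D$ is a compact subset of $E$. In that case, Brown's interpolation theorem for real rank zero \cite{Br} gives a projection $e\in S$ with $1_D\le e\le1_E$.

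\begin{definition}
A \emph{frame} is a family of open sets $x\in D_x\Subset E_x\Subset W_x$, for $x\in P$, with $\varphi^{-1}E_x\subset D_{\varphi^{-1}x}$. A \emph{trap} in this frame is a family of projections $p_x\in S$, all of the same trace, such that
\[
1_{D'_x}\le p_x\le1_{E'_x}\qquad\text{for some open sets }D'_x\Supset D_x,\ \ E'_x\Subset E_x.
\]
We write $p=\sum_xp_x$, and we also use $p$ for the trap itself.
\end{definition}

For a trap we have $p_x\in S_x$ and $\alpha(p_x)\le p_{\varphi^{-1}x}$, and the projections $\alpha^{-n}(p)$ increase to an approximate unit of $S$. These properties use only the closed condition $1_{D_x}\le p_x\le1_{E_x}$. So they also hold for norm limits of traps in a fixed frame.

\begin{lemma}\label{traps}
There are $t_0>0$ and a closed discrete subset $\Sigma$ of $(0,\infty)$ with the following property. If $\xi\in K_0(S)$ and $\tau(\xi)\in(0,t_0)\setminus\Sigma$, then some frame has a trap with $[p_x]=\xi$ for all $x\in P$.
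\end{lemma}
\begin{proof}
We treat each orbit in $P$ separately. Let $x$ have least period $k$, and put $W=W_x$ and $t=\tau(\xi)$. Assume that $t<\lambda^{-k}\mu^u(W)$ and $t\notin\lambda^{\ints}\mu^u(W)$. Exactly $k$ integers $j$ satisfy
\[
\mu^u(\overline{\varphi^{-k}W})<\lambda^jt<\mu^u(W).
\]
Since $\mu^u$ is regular and nonatomic, we can choose for these $j$ a chain of open sets
\[
\varphi^{-k}W\Subset\cdots\Subset D^j\Subset E^j\Subset D^{j+1}\Subset\cdots\Subset W,\qquad\mu^u(\overline{D^j})<\lambda^jt<\mu^u(E^j).
\]
Extend the chain to all $j\in\ints$ by $D^{j+k}=\varphi^kD^j$ and $E^{j+k}=\varphi^kE^j$. For $y=\varphi^{-j}x$ put $D_y=\varphi^{-j}D^j$ and $E_y=\varphi^{-j}E^j$. This is well defined and $\varphi^{-1}E_y\subset D_{\varphi^{-1}y}$. The bound on $t$ gives $E^j\Subset W$ for $0\le j<k$, so $E_y\Subset W_y$. Thus we have a frame with $\mu^u(\overline{D_y})<t<\mu^u(E_y)$.

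By interpolation there are projections $e_y^-\le e_y^+$ that satisfy the displayed inequalities in the definition of a trap, with $\tau(e_y^-)<t<\tau(e_y^+)$. By comparison there is a projection of class $\xi$ between them.
\end{proof}

For a trap $p$, let
\[
I(p)=\{s\in SV:\ s^*s=p,\ \ sp_xs^*\le p_{\varphi^{-1}x}\text{ for all }x\in P\}.
\]
This set contains $Vp$. The next lemma says that $Vp$ can be conjugated arbitrarily close to any element of $I(p)$. For nearby elements this can be done with an almost central unitary, \emph{whatever accuracy is demanded}.

\begin{lemma}\label{key}
Let $p$ be a trap in a given frame.
\begin{enumerate}
\item For every $s\in I(p)$ and $\eta>0$ there is a unitary $z\in M(S)$ such that $(z^*p_xz)_x$ is a trap in the same frame and $\|zVz^*p-s\|<\eta$.
\item For every finite $F\subset S$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $\|s-Vp\|<\delta$, then for every $\eta>0$ the unitary $z$ in (1) can be chosen with $\|[z,b]\|<\varepsilon$ for all $b\in F$.
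\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: choices depending only on $p$.} Say that an operator on $\ell^2(Z)$ has \emph{propagation at most $\rho$} if it sends each $\delta_y$ into the closed span of the $\delta_{y'}$ with $y'$ in the local unstable set of $y$ and $d(y,y')\le\rho$. Small propagations add under products. The definition of a trap leaves a margin on both sides. So interpolation gives $\rho>0$ and projections $e_x^-\le e_x^+$ in $S$, satisfying the displayed inequalities in that definition, such that
\begin{equation}\label{sandwich}
e_x^-\le y^*p_xy\le e_x^+\qquad\text{for every unitary $y$ of propagation at most }\rho.
\end{equation}
Choose $n\ge1$ with $\varepsilon_0\kappa^n/(1-\kappa)<\rho$. Only finitely many plaques meet the compact set $\bigcup_{0\le k<n}\bigcup_x\varphi^k\overline{E_x}$. Choose a real, compactly supported Lipschitz function $\chi$ on $\bigcup W'_x$ that equals $1$ on $P$ and vanishes at the remaining points $c$ indexing these plaques.

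\emph{Step 2: the perturbation.} Let $Q=\bigoplus_xp_xSp_x$. The element $v=sV^*$ is a partial isometry in $Q$ with $v^*v=\alpha(p)$. By cancellation it extends to a unitary $u\in Q$, and then $uVp=s$. The projection $p-\alpha(p)$ is nonzero in each summand, by comparing traces. So we can modify $u$ on this projection to make its $K_1$-class vanish. Then
\[
u=e^{ih_1}\cdots e^{ih_l}\qquad\text{with $h_j\in Q$ self-adjoint.}
\]

Suppose that $\|s-Vp\|<\delta$ with $\delta$ small. Then $\|vv^*-\alpha(p)\|<2\delta$, so a unitary $u'\in Q$ within $8\delta$ of $p$ conjugates $\alpha(p)$ to $vv^*$. In this case we take $u=v+u'(p-\alpha(p))$, which is within $9\delta$ of $p$. We then have $l=1$ and $\|h_1\|\le15\delta$.

\emph{Step 3: copying $u$ to the other plaques.} Put
\[
\tilde u=\exp(ih_1\otimes\chi)\cdots\exp(ih_l\otimes\chi)\in H.
\]
This unitary preserves each plaque and is the identity off the plaques. So $\alpha^k(\tilde u)$ has propagation at most $\varepsilon_0\kappa^k$. On the plaques $W_x$ it acts as $u+1-p$.

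By the choice of $\chi$, for $0\le k<n$ the images under $\varphi^{-k}$ of all other plaques on which $\tilde u$ is nontrivial miss $\bigcup E_x$. Also $\alpha^k(Q)\subset Q$. It follows that
\begin{equation}\label{early}
\tilde up=u,\qquad[\alpha^k(\tilde u),p_x]=0\quad(0\le k<n,\ x\in P).
\end{equation}

\emph{Step 4: the unitary $z$.} By Corollary~\ref{cobdry} there is a unitary $w\in H$ with $\|\tilde u-w\alpha(w)^*\|<\eta$. By Lemma~\ref{asym}, the sequence $\alpha^m(w)$ is asymptotically central in $S$. Compress it to the commutant of the commuting projections $e_x^\pm$ and take polar decompositions. For large $m$ this gives unitaries $w_m\in M(S)$ that commute with every $e_x^\pm$ and satisfy $\|w_m-\alpha^m(w)\|\to0$. For $m>n$ put
\[
u_m=\tilde u\,\alpha(\tilde u)\cdots\alpha^{m-1}(\tilde u),\qquad z=u_mw_m.
\]

Since $\alpha(u_m)=\tilde u^*u_m\alpha^m(\tilde u)$, we have
\[
z\alpha(z)^*=u_m\,w_m\alpha(w_m)^*\alpha^m(\tilde u)^*\,u_m^*\,\tilde u.
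\]
Thus $\|z\alpha(z)^*-\tilde u\|<\eta$ for large $m$. Now $zVz^*=z\alpha(z)^*V$, and $\tilde uVp=uVp=s$ by (\ref{early}). Therefore $\|zVz^*p-s\|<\eta$.

The first $n$ factors of $u_m$ commute with $p_x$, and the product of the others has propagation at most $\rho$. By (\ref{sandwich}), $u_m^*p_xu_m$ lies between $e_x^-$ and $e_x^+$. So does $z^*p_xz$, because $w_m$ commutes with $e_x^\pm$. This proves (1).

For (2), approximate $F$ to within $\varepsilon/4$ by linear combinations $b$ of elementary operators. For self-adjoint $T$ we have $\|[e^{iT},b]\|\le\|[T,b]\|$. So Lemma~\ref{cook} gives
\[
\|[z,b]\|\le\sum_{k\ge0}\|[\alpha^k(h_1\otimes\chi),b]\|+\|[w_m,b]\|\le\frac{15C\delta}{1-\kappa}+\|[w_m,b]\|.
\]
The constant $C$ depends only on $b$ and $\chi$, and not on $s$ or $\eta$. The last term tends to $0$ as $m\to\infty$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
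Lemma~\ref{states} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume (3). By Theorem~\ref{lin} we may identify $S_1$ with $S_2$ so that $KK(\alpha_1)=KK(\alpha_2)$. Theorem~\ref{rohlin} and Corollary~\ref{eigen} verify the hypotheses of Theorem~\ref{outer}, and (2) follows.

It remains to prove (2)$\Rightarrow$(1). Identify $P_1$ with $P_2$ equivariantly. Write $V_i$ also for the canonical unitary of $S_i\rtimes\ints$; this does not change norms on $S_iV_i$. An outer conjugacy extends to an isomorphism $\Theta:S_1\rtimes\ints\to S_2\rtimes\ints$ carrying $S_1V_1^j$ onto $S_2V_2^j$ for each $j$.

The traces of $K_0$-classes are dense, and $\Theta$ preserves the trace up to scale. So there is $\xi\in K_0(S_1)$ such that Lemma~\ref{traps} applies to both $\xi$ and $\Theta_*\xi$. Fix the resulting two frames, with traps $p^1$ and $p^2$. By cancellation, after composing $\Theta$ with an inner automorphism coming from $M(S_2)$, we have $\Theta(p^1_x)=p^2_x$ for all $x$. Call a triple $(\Theta,p^1,p^2)$ with these properties a \emph{match}, and define its \emph{defect} to be
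\[
\|\Theta(V_1p^1)-V_2p^2\|.
\]

Given a match, the element $s=\Theta^{-1}(V_2p^2)$ lies in $I(p^1)$, and its distance from $V_1p^1$ is the defect. With $z$ from Lemma~\ref{key}, the triple
\[
(\Theta\circ\Ad z,\ z^*p^1z,\ p^2)
\]
is a match of defect less than $\eta$. We call this a move on side $1$. A move on side $2$ is defined in the same way from $\Theta^{-1}$. A move on one side leaves the trap on the other side unchanged.

We make moves $1,2,3,\dots$ on alternate sides. Let $Z^i$ be the product, in order, of the unitaries used so far on side $i$. In terms of the initial match $(\Theta_0,p_0^1,p_0^2)$, the current match is
\[
\Theta=\Ad(Z^2)^*\circ\Theta_0\circ\Ad Z^1,\qquad p^i=(Z^i)^*p^i_0Z^i.
\]
Fix dense sequences in $S_1$ and $S_2$. Just before move $n$, let $i$ be the side of move $n+1$. Let $F_{n+1}$ consist of the first $n$ terms $b$ of the sequence in $S_i$, together with the elements $(Z^i)^*bZ^i$. Take $\delta_{n+1}\le2^{-n}$ from Lemma~\ref{key}(2) for $F_{n+1}$, $2^{-n}$ and the current trap $p^i$. Now make move $n$ with $\eta=\delta_{n+1}$. This move changes neither $Z^i$ nor $p^i$. Hence move $n+1$ can be made with a unitary that commutes with $F_{n+1}$ to within $2^{-n}$.

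It follows that $\Ad Z^i$ and its inverse converge pointwise on $S_i$. So the restrictions of $\Theta$ to $S_1$ converge to an isomorphism $\theta:S_1\to S_2$. The projections $p^i$ converge in norm to projections $q^i$ with $\theta(q^1)=q^2$. As limits of traps in fixed frames, they satisfy $\alpha_i(q^i)\le q^i$, and $(\alpha_i^{-n}(q^i))_n$ is an approximate unit of $S_i$.

For $b\in S_1$ and any match, $\Theta(\alpha_1(p^1bp^1))$ and $\alpha_2(p^2\Theta(b)p^2)$ differ by at most $2\|b\|$ times the defect. The defects tend to $0$, so
\[
\theta\alpha_1=\alpha_2\theta\qquad\text{on }q^1S_1q^1.
\]
The isomorphisms $\alpha_2^{-n}\theta\alpha_1^n:\alpha_1^{-n}(q^1S_1q^1)\to\alpha_2^{-n}(q^2S_2q^2)$ are therefore compatible. Their domains and ranges have dense union, and they extend to an isomorphism $S_1\to S_2$ that conjugates $\alpha_1$ to $\alpha_2$.
\end{proof}

\begin{corollary}
For a given mixing Smale space, the conjugacy class of $(S(X,\varphi,P),\alpha)$ determines, and is determined by, the list of lengths of the orbits in $P$.
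\end{corollary}
\begin{proof}
The algebra $S(X,\varphi,P)$ is an invariant full hereditary subalgebra of $S(X,\varphi,P\cup P')$. So the $KK$-theoretic part of the invariant does not depend on $P$.
\end{proof}

Regard $K_*(S)$ as a graded module over $\Lambda=\ints[t,t^{-1}]$, with $t$ acting as $\alpha_*$.

\begin{corollary}\label{tf}
Suppose that $K_*(S_1)$ is torsion-free. Then $\alpha_1$ and $\alpha_2$ are conjugate if and only if $\varphi_1|P_1$ is conjugate to $\varphi_2|P_2$ and there is an isomorphism $K_*(S_1)\cong K_*(S_2)$ of graded $\Lambda$-modules that is an order isomorphism on $K_0$.
\end{corollary}
\begin{proof}
Only sufficiency needs proof. Let $M=K_j(S_1)$. By Proposition~\ref{Ktheory} there is a finitely generated subgroup $G\subset M$ such that each $\xi\in M$ has $t^{-n}\xi\in G$ for all large $n$. The group $G'=\bigcap_{n\ge0}t^nG$ is free, $t^{-1}G'\subset G'$, and $M=\bigcup_nt^nG'$. So $M$ has a free resolution
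\[
0\to\Lambda\otimes G'\to\Lambda\otimes G'\to M\to0,
\]
and $\Ext^2_\Lambda(M,\cdot)=0$.

By the UCT, the given isomorphism lifts to a class in $KK(S_1,S_2)$, and every lift is invertible. The failure of a lift to intertwine the automorphisms lies in $\Ext^1_\ints(K_*(S_1),K_{*+1}(S_2))$. Changing the lift by an element $\zeta$ of this group changes the failure by $\zeta t-t\zeta$. The cokernel of $\zeta\mapsto\zeta t-t\zeta$ is $\Ext^2_\Lambda(K_*(S_1),K_{*+1}(S_2))=0$. Hence some lift satisfies condition (3) of Theorem~\ref{main}.
\end{proof}

\begin{example}
For the shift of finite type given by a primitive matrix, $K_1(S)=0$ and the ordered module $K_0(S)$ is Krieger's complete invariant of shift equivalence \cite{Kr}. Shift equivalent matrices have the same number of orbits of each length. So two primitive matrices, other than $(1)$, are shift equivalent exactly when their stable automorphisms are conjugate for some choice of periodic sets. They are then conjugate for every choice with matching orbit lengths. In particular, the nonconjugate shifts of Kim and Roush \cite{KR} give conjugate automorphisms.
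\end{example}

\begin{example}
Let $\varphi$ be the doubling map of the dyadic solenoid, and let $P=\{0\}$. The stable algebras of $\varphi$ and $\varphi^{-1}$ are
\[
C_0(\reals)\rtimes\ints[\tfrac12]\qquad\text{and}\qquad C_0(\mathbb Q_2)\rtimes\ints[\tfrac12].
\]
Their automorphisms come from the contractions $x\mapsto x/2$ of $\reals$ and $x\mapsto2x$ of $\mathbb Q_2$. In both cases $K_0=\ints[\frac12]$ with $t=\frac12$, and $K_1=\ints$ with $t=1$. By Corollary~\ref{tf} the automorphisms are conjugate, although one unstable set is a line and the other is totally disconnected.
\end{example}

\begin{remark}
Applying Theorem~\ref{main} to $\varphi$ and to $\varphi^{-1}$ shows that shift equivalent primitive matrices, with matching periodic sets, give conjugate automorphisms $\alpha\otimes\alpha$ of $S\otimes U\cong H\otimes\cpt$. This does not yield a conjugacy on $H$ itself. Lemma~\ref{cook} controls a perturbation that is arbitrary in the unstable coordinate but Lipschitz in the stable one. We do not know a substitute for it that would classify the homoclinic automorphisms of all mixing Smale spaces.
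\end{remark}

\end{document}
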